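# Logic and Rational Languages of All Countable N-Free Posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $NF(A)$ be the class of all countable N-free posets labeled by an alphabet $A$. Amrane and Bedon related rational expressions to P-MSO, a Presburger extension of monadic second-order logic, on the posets of $NF(A)$ with scattered chains and finite antichains. We remove both restrictions. We define rational expressions for $NF(A)$, with neither complement nor intersection, and prove that they are effectively equivalent to P-MSO. The P-MSO theory of $NF(A)$ is decidable. On linear orderings, our result is a Kleene theorem for full monadic second-order logic over countable words.

## 1 Introduction

By the theorems of Kleene, Büchi, Elgot and Trakhtenbrot, rational expressions and monadic second-order logic (MSO) describe the same languages of finite words. This correspondence has been extended in two directions. One is transfinite: the expressions of Bruyère and Carton [6] capture MSO on countable scattered words [3]. The other is concurrent: the rational languages of finite N-free posets of Lodaya and Weil [18] are captured by Bedon's logic P-MSO [2], which can count parallel components. After work of Kuske [17] and of Bedon and Rispal [4], Amrane and Bedon [1] joined the two directions. Their theorem concerns the class $SP^\diamond(A)$ of countable N-free posets with scattered chains and finite antichains.

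Each of these two hypotheses avoids a difficulty. Dense chains are a problem already for words. The expressions with shuffle of Bès and Carton [5] are weaker than MSO on general linear orderings [3]. Carton, Colcombet and Puppis [8] characterized MSO on countable words by algebras, and the expressions of Colcombet and Sreejith [9] characterize five of its fragments. We know of no earlier rational expressions for the full logic.

With infinite antichains, the decomposition tree of a poset need not be well-founded. It may have dense branches and no root. Courcelle and Delhommé [11] define this tree in MSO with the help of an auxiliary ordering of type $\omega$, which P-MSO does not have. Nor does decidability follow directly from Rabin's theorem [20], because P-MSO compares cardinalities. The decidable Presburger extension of MSO in [14] restricts the variables that may be counted, while P-MSO restricts the sets.

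We prove that a language of arbitrary countable N-free posets is rational if and only if it is P-MSO definable (Theorem 12), and that the P-MSO theory of this class is decidable (Theorem 27). The proofs do not use the results of [1]. For $SP^\diamond(A)$ they give back the main theorem of [1], after a necessary correction to the definition of iterated substitution (Remark 6).

Sections 2 to 4 give the definitions. Section 5 treats words by means of one new operation, the *dense closure*. Section 6 passes from logic to expressions through automata. These run on decompositions similar to Courcelle's structurings of join-trees [10], and they have formulæ as transitions, as in [21, 23]. The main difficulty is to return from automata to a logic that can name only sets of elements. Section 7 shows that such sets can encode every family of blocks without infinite chains. For finite trees, encodings of inner nodes by leaves are known [19, 7], and [1] has one for $SP^\diamond(A)$. Section 8 shows that these restricted families suffice to define arbitrary fixed points, by a counting argument related to the rank method of Kupferman and Vardi [16]. Section 9 translates expressions into logic.

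## 2 Notation, linear orderings and posets

Posets are finite or countable, labeled, and considered up to isomorphism. The empty poset is $\epsilon$, and a *word* is a chain. A linear ordering is *scattered* if it does not contain $\mathbb Q$. A poset is *N-free* if it has no four elements whose only relations are $a<b$, $c<b$, $c<d$. We write $\parallel$ for the parallel product, $\cdot$ and $\prod$ for sequential products, and $[n]=\{1,\dots,n\}$. Only distinct elements are called comparable. For standard results on parity games and parity automata we refer to [12].

### 2.1 Factors

A *factor* of $P$ is a non-empty subset $F$ such that each element outside $F$ is below all of $F$, above all of $F$, or incomparable to all of $F$. It is *strong* if every factor that meets it contains it or is included in it. If $\mathcal M$ is a family of disjoint factors, the quotient $P/\mathcal M$ collapses each member to a point. It is isomorphic to the subposet induced by a *transversal*, obtained by keeping one element of each member and all the remaining elements.

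The *components* and *co-components* of a poset are the connected components of its comparability and incomparability graphs. A non-empty poset has exactly one of four *kinds*. It is a *singleton*, or *parallel* (several components), or *series* (several co-components), or else a *limit*. We use the modular decomposition in the following form.

▶ **Theorem 1** (see [15, 11]). *Let $P$ be N-free.*

1. *The strong factors of a strong factor $M$ are the strong factors of $P$ included in $M$.*
2. *Distinct elements $x,y$ lie in a least strong factor $x\vee y$. These factors, called* nodes, *are exactly the strong factors that are parallel or series. The maximal proper strong factors of a node, called its* children, *are its components or its co-components, respectively.*
3. *A factor that is not strong is a union of at least two children of a node. These children are consecutive if the node is series.*

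A child never has the kind of its parent. Hence between two nested nodes of the same kind there is a node of the other kind. A limit strong factor is the union of an increasing sequence of nodes, which can be chosen all parallel or all series.

The *blocks* of $P$ are $P$ itself and the children of its nodes. The blocks of a block $M$ are the blocks of $P$ included in $M$. All these notions are MSO definable.

A family of non-empty sets is *laminar* if any two members are disjoint or nested. It is *short* if it contains no infinite chain, and *point-finite* if each element lies in finitely many members.

▶ **Lemma 2.** *For a laminar family given by a formula, one can express with set quantifiers that it is short, that it is point-finite, and that it has no infinite decreasing chain.*

**Proof.** There is an infinite increasing chain if and only if, for some $Y$, the members strictly included in $Y$ form a non-empty family without a maximal member. For the direct implication take for $Y$ the union of the chain.

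There is an infinite decreasing chain $(M_j)$ if and only if, for some $Y$, the members containing two elements of $Y$ form a non-empty family without a minimal member. Here take one element in each $M_j\setminus M_{j+1}$.

There is such a chain with a common element if and only if, for some $Y\neq\emptyset$, the members strictly containing $Y$ form a non-empty family without a minimal member. Here take the intersection. The three properties are Boolean combinations of these tests. ◀

We also use the following coding. A family of disjoint intervals of a linear ordering is determined by three sets: one chosen center in each interval, the positions of the intervals to the left of their centers, and those to the right.

### 2.2 Combs and spine trees

The *hanging blocks* of $P$ at $x$ are the children not containing $x$ of the nodes containing $x$. They are the maximal strong factors avoiding $x$, and they partition $P\setminus\{x\}$. A *comb* is an N-free poset with a distinguished element, its *tip*, at which all hanging blocks are singletons.

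A *parallel layer* is a context $\square\parallel V$ with $V$ a non-empty antichain. A *series layer* is a context $u\,\square\,v$ with $u,v$ words that are not both empty. For a countable word $w$ of layers, the poset $w[a]$ consists of the elements of the layers and of a tip $x$ labeled $a$. Each layer is related to $x$, and to all later layers, as it is to its $\square$. We call $w$ *alternating* if between any two layers of the same kind there is a layer of the other kind.

▶ **Lemma 3.** *Let $w$ be alternating. In $w[a]$, replace each element of each layer by a non-empty N-free poset whose kind is not the kind of that layer. The resulting poset $P$ is N-free. Its nodes containing $x$ are the sets $N_j$ formed by $x$ and the layers from $j$ onwards. Its hanging blocks at $x$ are the substituted posets.*

**Proof.** A four-element subset that is not inside one substituted poset is series or parallel, as the first layer it meets shows. So it is not an N.

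Let layer $j$ be parallel; the series case is symmetric. By alternation, $x$ and the layers after $j$ form a connected poset. This poset and the posets of layer $j$ are thus the components of the factor $N_j$. If $N_j$ were not strong, it would be a union of children of a larger parallel node $N$. An element $z\in N\setminus N_j$ lies in a parallel layer $i<j$. An element of a series layer between $i$ and $j$ is comparable to $x$ but not to $z$, so it belongs to $N$. It is comparable to all of $N_j$, which therefore lies in one component of $N$, a contradiction. Hence $x\vee y=N_j$ for every $y$ in layer $j$. ◀

Conversely, every N-free poset with a distinguished element $x$ arises in this way, by listing the nodes containing $x$ in decreasing order. Its quotient by the hanging blocks is a comb of the same kind.

▶ **Definition 4.** *A* spine tree *of $P\ne\epsilon$ is a rooted tree $T$ on the set $P$, with blocks $M_x\ni x$, such that $M_x=P$ for the root, and $y\mapsto M_y$ is a bijection from the sons of $x$ to the hanging blocks of $M_x$ at $x$. The* comb of $x$ *is the subposet formed by the tip $x$ and its sons. The* spine *of $x$ consists of the strong factors $N$ with $x\in N\subseteq M_x$.*

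Here each vertex has finite depth. A spine tree is obtained by always choosing the first element of a block in a fixed enumeration of $P$. The set $M_x$ consists of $x$ and its descendants. Each strong factor $N$ is on exactly one spine: it is that of the first element of $N$ met on a path from the root into $N$.

## 3 Rational languages

We write $+$ for union and call $L$ *proper* if $\epsilon\notin L$. We first recall the operations of [6, 4, 1]. The languages $L^*,L^\omega,L^{-\omega},L^\natural,L^{-\natural}$ consist of the sequential products of members of $L$ indexed respectively by a finite ordering, $\omega$, its reverse, a countable ordinal, and the reverse of one.

A member of $L\diamond L'$ is a product of members of $L$ indexed by a non-empty countable scattered ordering, with a member of $L'$ inserted in each non-trivial cut. So, for proper $L$ and $L'$, the language $L\diamond(L'+\epsilon)$ consists of the non-empty scattered products of members of $L$ and $L'$ in which each $L'$-factor has an $L$-factor before it and after it, and any two $L'$-factors are separated by an $L$-factor.

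For proper $L$, the language $L\circ_\xi L'$ is obtained by replacing, independently, each element labeled $\xi$ in a poset of $L'$ by a member of $L$.

▶ **Definition 5.** *A* rule *$\xi\to L$ consists of a letter and a proper language. A* derivation *starts with a poset and* expands *some of its elements, each by a poset from the rule for its label. It then expands some of the new elements, and so on. Each expanded element must have an unexpanded descendant. The* result *is the set of unexpanded elements, two of which are ordered like their ancestors in the last poset common to them.*

*Starting from $\xi$ with the rule $\xi\to L$, we let $L^{\omega\xi}$ be the set of results of all derivations, and $L^{*\xi}$ the set of results of the* well-founded *ones, which have no infinite branch.*

▶ **Remark 6.** In [1], $L^{*\xi}$ is written as a union of finite iterates, which allows only derivations of finite height. This makes no difference for finite posets. For infinite posets the theorem of [1] needs the reading above, for the following reason.

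For $P\in SP^\diamond(A)$, let $d(P)$ be the least rank of a well-founded tree building $P$ by scattered sequential and finite parallel products. Let $d(L)$ be the supremum over $L$. Sequential and parallel operations add at most 1 to $d$, and $d(L\circ_\xi L')\le d(L)+d(L')$. The union of the finite iterates of $L$ has $d\le d(L)\cdot\omega$. With that reading, every rational language would have $d<\omega^\omega$. But $d$ is monotone under subposets and $d((P\parallel P)(P\parallel P))>d(P)$. Taking $\omega$-products at limit stages, we see that $d$ is unbounded among countable ordinals. So $SP^\diamond(A)$ itself, defined by the sentence *true*, would not be rational.

For proper languages, the *shuffle* $\mathrm{sh}(L_1,\dots,L_n)$ consists of the products $\prod_{q\in\mathbb Q}P_q$ for which $\mathbb Q$ is partitioned into $n$ dense sets, with $P_q\in L_i$ on the $i$-th set (compare [5]). Thus $\mathrm{sh}(Y,Y+V)$ consists of the $\mathbb Q$-indexed products of members of $Y+V$ in which members of $Y$ occur densely.

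▶ **Definition 7.** *Let $L,Z$ and $U_i,V_i,W_i$ ($i\in[n]$, $n\ge1$) be proper languages. Put $Z'=Z+\sum_i(U_i+V_i+W_i)$. Their* dense closure *is the least language $X$ such that*
$$X\supseteq L+X\diamond(Z'+\epsilon)+\sum_{i\in[n]}\mathrm{sh}(Y_i,\,Y_i+V_i),\qquad Y_i=(U_i+V_i+\epsilon)\,X\,(W_i+V_i+\epsilon).$$

The *sequential operations* are $\cdot,*,\omega,-\omega,\natural,-\natural,\diamond$, shuffle and dense closure. They commute with substitution. The *elementary layers* are $a\square b$, $a\square$, $\square b$ and $\square\parallel a$, for letters $a,b$.

▶ **Definition 8.** *A language is* word-rational *if it is built from $\emptyset$, $\{\epsilon\}$ and letters by union and sequential operations. The* rational *languages are built from the same constants and from* nestings *by union, sequential operations, $\parallel$, $\circ_\xi$, ${}^{*\xi}$ and ${}^{\omega\xi}$. Auxiliary letters are allowed. Here:*

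- *a nesting is a language $K[a]=\{w[a]:w\in K\}$, where $K$ is a word-rational language of alternating words of elementary layers;*
- *in $L^{*\xi}$ and $L^{\omega\xi}$, the language $L$ is proper and* guarded: *in each of its posets, every element labeled $\xi$ is incomparable to some other element.*

▶ **Example 9.** The language $\emptyset\circ_\xi(a\parallel\xi)^{\omega\xi}$ contains only the infinite antichain, and $\emptyset\circ_\xi(a(\xi\parallel\xi))^{\omega\xi}$ contains only the infinite binary tree. The dense closure with $L=\{a\}$ and all other arguments empty is the set of all non-empty words over $\{a\}$ (see Lemma 14).

## 4 Logic

### 4.1 Presburger arithmetic

Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. A *Presburger set* is a subset of $\overline{\mathbb N}^n$ that is first-order definable in $(\overline{\mathbb N},+)$. Equivalently, for each $I\subseteq[n]$, its vectors that are infinite exactly on $I$ form a semi-linear set in the other coordinates. We identify a labeled antichain with the vector counting its letters. Every Presburger set is the set of such vectors of a regular language of finite words and $\omega$-words. It is also a rational language of antichains, by Example 9 and because $p\circ_\xi(p\parallel\xi)^{*\xi}$ consists of the positive multiples of $p\neq\epsilon$.

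▶ **Lemma 10.** *Consider an MSO definable set of labeled trees in which the sons of each vertex form a sequence of length at most $\omega$. The vectors that count the leaves of these trees by label form, effectively, a Presburger set.*

**Proof.** Code the trees as labeled full binary trees. Fix the set $I$ of labels carried by infinitely many leaves, and take a parity tree automaton for the trees with this $I$. The leaves with other labels all lie in a finite prefix. One can compute the states that accept some tree without such leaves. So the possible prefixes form a regular language of finite trees, and Parikh's theorem applies. ◀

### 4.2 P-MSO

P-MSO extends MSO over $<$ and the labels by formulæ $\mathcal Q(Z,\psi_1,\dots,\psi_n,\rho)$. Such a formula holds if $Z$ is a factor whose components can be divided into $n$ classes, so that the components in class $i$ satisfy $\psi_i$ and the vector of class sizes lies in the Presburger set $\rho$. The formula $\psi_i$ is evaluated inside the component, and its free variables are set variables interpreted by their traces. On $SP^\diamond(A)$ this is the logic of [1]. From now on *definable* means P-MSO definable.

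A *fan* is an antichain $X$ such that every element comparable to two elements of $X$ is comparable to all of them. Let $\mathrm{Eq}(X,Y)$ mean that $X\cup Y$ is a fan and $|X|=|Y|$.

▶ **Lemma 11.**

1. *A set with at least two elements is a fan if and only if its elements lie in distinct children of one parallel node.*
2. *If $R$ is a factor or a transversal, the fans of $R$ are the fans of $P$ included in $R$.*
3. *P-MSO is effectively equivalent to MSO with $\mathrm{Eq}$. It expresses every Presburger condition on the sizes of subsets of a fan.*

**Proof.** (1) The condition is clearly sufficient. Suppose that $x,y,z$ lie in a fan and $x\vee y\subsetneq x\vee z$. A series node between these two parallel nodes has an element comparable to $x$ and $y$ but not to $z$, which is impossible. So all pairs of the fan have the same join.

(2) The case of a factor is immediate. Let $z$ be comparable to two elements of an antichain $X$ included in a transversal. The representative of $z$ is comparable to at least one of them, so it is not in $X$. It is therefore related to all of $X$ as $z$ is.

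(3) By (1), $\mathcal Q$ expresses $\mathrm{Eq}$. Conversely, a subset of a fan is infinite if it is equinumerous with a proper subset. A vector of finite sizes is in $b+\sum_j\mathbb Np_j$ if the $i$-th set splits into $b_i$ singletons and, for each $j$, into $p_{j,i}$ further parts, all parts with the same $j$ being equinumerous. To express $\mathcal Q$, choose one element in each component, and relativize the $\psi_i$ using (2). ◀

By (2), formulæ can be relativized to factors and to quotients by definable families. We use the form with $\mathrm{Eq}$ in what follows.

▶ **Theorem 12.** *A language $L\subseteq NF(A)$ is rational if and only if it is P-MSO definable, and both translations are effective. Moreover, for definable $L$:*

1. *if $L$ consists of words, then $L$ is word-rational;*
2. *if its posets have only finite antichains, then nestings and ${}^{\omega\xi}$ are not needed;*
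3. *if $L\subseteq SP^\diamond(A)$, then shuffles and dense closures are not needed either.*

On words P-MSO is just MSO, since fans have at most one element. Membership of $\epsilon$ is decidable for both formalisms, so we disregard it when convenient.

## 5 Countable words

We rely on two known results.

▶ **Theorem 13.**

1. ([8]) *From an MSO sentence on countable words one can compute a finite monoid $M$, with an associative product of all countable sequences, and a morphism $h$ into $M$ that recognizes its language. The operations $m^\omega$, $m^{-\omega}$ and $K^\eta$ are computable. Here $K^\eta$ is the product of the unique word of type $\mathbb Q$ over $K\subseteq M$ in which each letter of $K$ is dense. Preimages under morphisms into $M$ are effectively MSO definable. Satisfiability is decidable.*
2. ([3]) *A language of countable scattered words is MSO definable if and only if it is word-rational without shuffle and dense closure. The translations are effective.*

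The next lemma is the usual condensation argument [22, 8].

▶ **Lemma 14.** *Let $\mathcal G$ be a set of non-empty intervals of a word. Suppose that it contains the singletons, and every interval that is a scattered product of members. Suppose also that, whenever an interval is a product $\prod_{q\in\mathbb Q}x_q$ of members, there is a non-empty open interval $I$ of $\mathbb Q$ such that $\prod_{q\in I'}x_q\in\mathcal G$ for all non-empty convex $I'\subseteq I$ without endpoints. Then $\mathcal G$ contains all non-empty intervals.*

**Proof.** Call an interval *good* if all its non-empty subintervals are in $\mathcal G$. Scattered products of good intervals are good. Hence lying in a common good interval is an equivalence relation on positions. Its classes are good, each being a product of good intervals indexed by a subset of $\mathbb Z$. No two classes are adjacent. If there were two classes, those between them would be ordered like $\mathbb Q$, and the hypothesis would give a good interval meeting several classes. ◀

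▶ **Proposition 15.** *The dense closure $X$ of distinct letters $L=d$, $Z=z$, $U_i=u_i$, $V_i=v_i$, $W_i=w_i$ is effectively MSO definable.*

**Proof.** Let $\Sigma$ consist of these letters except $d$. A non-empty word is *padded* if it has no first or last letter in $\Sigma$, and has a $d$ between any two positions labeled in $\Sigma$. A non-empty interval of a padded word is a letter of $\Sigma$, or lies in $(\Sigma+\epsilon)y(\Sigma+\epsilon)$ for a unique padded $y$. Call it *$i$-admissible* if it is $v_i$ or lies in $(u_i+v_i+\epsilon)y(w_i+v_i+\epsilon)$. We show that $X$ is the set of padded words with the following property.

> $(*)$ Whenever an interval is a product $\prod_{q\in\mathbb Q}x_q$ of non-empty intervals, there are an index $i$ and a non-empty open interval of $\mathbb Q$ on which all $x_q$ are $i$-admissible.

This property is MSO expressible by the coding of intervals of Section 2.1.

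Words of $X$ are clearly padded. We prove $(*)$ by induction on their construction. A word obtained by one of the closure rules is a product of letters of $\Sigma$ and of earlier words of $X$, which we call cores. If a core meets two of the $x_q$, it contains those between them, and the induction hypothesis applies. Otherwise $\mathbb Q$ embeds in the index set of the product, so the rule is a shuffle, say the $i$-th one.

In that case a first letter of $x_q$ cannot immediately follow a core, since that core would meet infinitely many $x_{q'}$. If this letter is in $\Sigma$, it is therefore $u_i$ or $v_i$. Symmetrically, a last letter in $\Sigma$ is $w_i$ or $v_i$. So every $x_q$ is $i$-admissible.

Conversely, take a padded word satisfying $(*)$. Let $\mathcal G$ consist of its intervals in $\Sigma+(\Sigma+\epsilon)X(\Sigma+\epsilon)$. Closure under scattered products follows from the description of $X\diamond(\Sigma+\epsilon)$ in Section 3. In a dense product of members of $\mathcal G$, property $(*)$ gives an interval on which the factors are in $Y_i+v_i$. Those in $Y_i$ are dense, as the word is padded. So Lemma 14 applies. The word is in $\mathcal G$, and being padded it is in $X$. ◀

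▶ **Proposition 16.** *Every MSO definable language of countable words is effectively word-rational.*

**Proof.** Take $h$ and $M$ as in Theorem 13, and call $h(w)$ the *value* of $w$. Write $e\le m$ if $e\in MmM$. An element $e=K^\eta$ satisfies $e=e^2=e^\omega=e^{-\omega}$, and $eke=e$ for $k\in K$. We need two facts about such elements, in the spirit of the analysis of Green's relations in [9].

**(a)** *If $e\le eme$, then $eme=e$.* Indeed, $g=eme$ then lies in the group with identity $e$. So $g^n=e$ for some $n\ge1$, and $e=g^\omega=gg^\omega=ge=g$.

**(b)** *If $e,f$ are two such elements and $e\le f\le e$, then $e=f$.* There are $x,y$ with $e=xy$, $f=yx$, $xf=x$ and $fy=y$. Then $e=e^\omega=xf^\omega=x$ and $e=e^{-\omega}=f^{-\omega}y=y$. So $f=yx=e$.

By (b), we can list the elements $K^\eta$ as $e_1,\dots,e_r$ so that $e_j\not\le e_i$ for $j<i$. A product $\prod_{q\in\mathbb Q}w_q$ has *type* $K$ if the values $h(w_q)$ lie in $K$ and each element of $K$ occurs densely. Let $G_i$ be the closure of the letters under non-empty scattered products and under products of a type $K$ with $K^\eta\in\{e_1,\dots,e_i\}$. By Lemma 14, $G_r$ contains all non-empty words. It suffices to construct proper word-rational languages with
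$$G_i\cap h^{-1}(m)\subseteq L^i_m\subseteq h^{-1}(m).$$

Theorem 13(2) gives $L_m^0$. Let $i\ge1$, $e=e_i$ and $L_m=L_m^{i-1}$. Let $K$ range over the sets with $K^\eta=e$, and let $X$ be the dense closure of
$$L=\sum_K\mathrm{sh}\big((L_m)_{m\in K}\big),\qquad Z=\sum_{eme=e}L_m,$$
$$U_K=\sum_{aeM\cap K\ne\emptyset}L_a,\qquad V_K=\sum_{m\in K}L_m,\qquad W_K=\sum_{Meb\cap K\neq\emptyset}L_b.$$

*All words of $X$ have value $e$.* This is clear for $L$. If $aeb\in K$, then (a) gives $eae=ebe=e$. Hence $ae\in Ke$ and $eb\in eK$, and every word of $Z'$ has a value $m$ with $eme=e$. The rule with $\diamond$ then preserves the value $e$ by Hausdorff's induction on scattered orderings, since
$$em_1em_2\cdots=(em_1e)(em_2e)\cdots=e^\omega=e,$$
and likewise for finite and $-\omega$ sums.

In the shuffle rule for $K$, each factor has its value in $K$ or in $(K\cup\{1\})e(K\cup\{1\})$, and the latter occur densely. Replace each such $e$ by the dense word defining $K^\eta$. We obtain a word of type $\mathbb Q$ over $K$ with every letter dense. Its product is $e$.

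*Every word of $G_i$ is a scattered product of words of $G_{i-1}+X$.* We use induction on its construction. Only a product $w=\prod w_q$ of a type $K$ needs an argument. If $K^\eta=e_j$ with $j<i$, no interval of $w$ has value $e$. Then every $w_q$ is in $G_{i-1}$, and so is $w$.

Suppose $K^\eta=e$. If $w_q\in G_{i-1}$, then $w_q\in V_K$. Otherwise, by grouping the factors from $G_{i-1}$ we can write
$$w_q=uyv,\qquad y\in X\diamond(G_{i-1}+\epsilon),\qquad u,v\in G_{i-1}+\epsilon.$$
Let $s$ be a word inserted in a cut of $y$. The part of $y$ before $s$ has a suffix of value $e$. This suffix is either a last $X$-factor or has the form $x_0t_0x_1t_1\cdots$ with $x_n\in X$, and in the second case $eh(t_n)e=e$ by (a). Symmetrically, the part after $s$ has a prefix of value $e$. So (a) gives $eh(s)e=e$. Hence $y\in X$. Since $h(u)eh(v)\in K$, we get $w_q\in Y_K$.

It remains to make the factors in $Y_K$ dense. Choose a maximal family of disjoint real intervals $[\alpha,\beta]$, with $\alpha<\beta$ irrational, that contain only indices $q$ with $w_q\in G_{i-1}$. The product over each of them lies in $L\subseteq X$. Merge each such product into one factor. The index set still has type $\mathbb Q$, and the factors in $Y_K$ are dense by maximality. Thus $w\in X$.

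Finally, let $L_m^i$ be the set of non-empty scattered products of value $m$ of words from $X$ and the $L_{m'}$. It is obtained by substitution in the expression, given by Theorem 13, for the non-empty scattered words over $M$ with product $m$. ◀

## 6 From P-MSO to rational expressions

### 6.1 Languages of combs

A set of layers is *regular* if its parallel layers form a Presburger set, and its series layers form a finite union of sets $U\square V$ with $U,V$ MSO definable word languages. Regular sets are effectively closed under Boolean operations, and under images and inverse images by relabelings.

▶ **Lemma 17.** *Given a P-MSO sentence about combs, which may mention the tip, one can compute a partition of the layers into regular sets $C_1,\dots,C_n$ and MSO definable word languages $K_a$ over $[n]$ with the following property. A comb $w[a]$ satisfies the sentence if and only if the word of classes of $w$ lies in $K_a$. Consequently, satisfiability on combs is decidable, and the posets underlying the models form a rational language.*

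**Proof.** We use induction on formulæ with set variables only, treating free variables as part of the labels. Inclusion, label tests and "an element of $X$ is below an element of $Y$" depend only on the tip, on the labels occurring on each side of each layer, and on their order.

By Lemma 11, $X\cup Y$ is a fan if and only if it has at most one element, or it lies in one parallel layer except for at most one element in a later layer or at the tip. Equality of sizes is then a Presburger condition on that layer.

For Boolean operations, refine the partitions. For a projection $\pi$, classify a layer by the set of $i$ such that it lies in $\pi(C_i)$. The new word language asks for a choice of one such $i$ at each position, and of a label for the tip, that is accepted by the old one.

We may assume that each class is non-empty and has one kind. Satisfiability then amounts to the existence of an alternating word in some $K_a$, which is decidable.

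For rationality, write each series class as a finite union of sets $U\square V$ where each of $U,V$ is proper or $\{\epsilon\}$. Represent each such set, and each parallel class, by an elementary layer with fresh letters. The alternating words of these layers whose classes spell a word of $K_a$ form an MSO definable language $K'$. By Proposition 16, $K'$ and all the $U,V$ are word-rational. Substitute the $U,V$ and the Presburger sets in the nesting $K'[a]$. ◀

### 6.2 Automata

▶ **Definition 18.** *An* automaton *consists of a finite set $Q$ of states, a map $\lambda:Q\to A$, initial states $I\subseteq Q$, priorities $\Omega:Q\to\mathbb N$, and a P-MSO sentence $\delta$ about combs labeled by $Q$. A* run *on a poset $P$ with a spine tree $T$ is a map $r:P\to Q$ such that:*

- *$\lambda\circ r$ is the labeling of $P$, and the state of the root is in $I$;*
- *the comb of every element, labeled by $r$, satisfies $\delta$;*
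- *on every infinite branch of $T$, the largest priority that occurs infinitely often is even.*

*The automaton* accepts *$P$ if it has a run on $(P,T)$ for some $T$.*

A *tree sentence* is a sentence of MSO with $\mathrm{Eq}$ that may also use the son relation of $T$. The next proof follows the method of Walukiewicz [23].

▶ **Proposition 19.** *From a tree sentence $\varphi$ one can compute an automaton that has a run on $(P,T)$ if and only if $(P,T)\models\varphi$.*

**Proof.** A *local atom* says that every comb satisfies a given P-MSO formula, with set parameters interpreted by their traces. We first rewrite $\varphi$ using only local atoms, Boolean connectives and set quantifiers.

Inclusion, labels and the son relation can be so expressed, and hence so can the descendant relation. For $u\in M_x$, let $\pi_x(u)$ be $x$ if $u=x$, and otherwise the son $y$ of $x$ with $u\in M_y$. Then $u<v$ if and only if $\pi_x(u)<\pi_x(v)$ in the comb of some $x$. By Lemma 11, $\mathrm{Eq}(X,Y)$ holds if and only if, for some $x$, the map $\pi_x$ is defined and injective on $X\cup Y$ and the images satisfy $\mathrm{Eq}$ in the comb of $x$. For the direct implication, take the $x$ whose spine contains the node of the fan.

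Automata for local atoms, disjunction and projection are immediate. For negation, consider the following parity game. At a position $(x,q)$, Eve chooses a labeling $c$ of the comb of $x$ by states, with $c(x)=q$, that agrees with $\lambda$ and satisfies $\delta$. Adam chooses a son $y$, and the play moves to $(y,c(y))$. A player who cannot move loses. There is a run if and only if Eve wins from the root with some initial state.

By positional determinacy, there is no run if and only if there are sets $S(x)\subseteq Q$ and $R(x)\subseteq Q^2$, for $x\in P$, such that:

1. $I\subseteq S(\mathrm{root})$;
2. for every $x$ and every legal $c$ with $c(x)\in S(x)$, some son $y$ has $c(y)\in S(y)$ and $(c(x),c(y))\in R(y)$;
3. no infinite branch $x_0x_1\cdots$ carries states $q_0q_1\cdots$ that satisfy the parity condition and $(q_j,q_{j+1})\in R(x_{j+1})$ for all $j$.

Here $S$ records Adam's winning region, and $R$ the moves of his positional strategy from that region. Condition 2 is a P-MSO property of combs. Condition 3 is checked along every branch by a deterministic parity word automaton. The new automaton guesses $S$ and $R$ and runs this word automaton. ◀

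▶ **Proposition 20.** *The language accepted by an automaton is effectively rational, and its emptiness is decidable.*

**Proof.** We let the state of $x$ also record the kind of $M_x$. We add to $\delta$ that the state of the tip records the kind of the comb, and that no state in a layer records the kind of that layer. This does not change the language.

Treat the states as new letters. Let $F_q$ be the set of posets underlying the combs that satisfy $\delta$ and have tip $q$, with the tip relabeled $\lambda(q)$. It is rational by Lemma 17. Consider derivations with the rules $q\to F_q$ that expand every state. Substituting non-empty posets in a poset with at least two elements preserves its kind. So the result of a derivation from $q$ has the kind recorded by $q$. By Lemma 3, the tips then form a spine tree of the result. The accepted posets are therefore the results of the derivations from $I$ whose infinite branches satisfy the parity condition.

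Such a derivation exists if and only if Eve wins the following finite parity game from a state of $I$. At $q$, she picks a set $Q'$ such that some poset of $F_q$ uses only states in $Q'$, and Adam picks the next state in $Q'$. Her moves are computable by Lemma 17. So emptiness is decidable.

List the states as $q_1,\dots,q_n$ by non-decreasing priority. Let $E_i(q)$ be the set of results of derivations that start in $F_q$, expand exactly the elements labeled $q_1,\dots,q_i$, and satisfy the parity condition. Then $E_0(q)=F_q$. Cutting derivations at the occurrences of $q_i$ gives
$$E_i(q)=\big(\emptyset\circ_{q_i}E_{i-1}(q_i)^{\sigma q_i}\big)\circ_{q_i}E_{i-1}(q),$$
where $\sigma$ is $*$ if $\Omega(q_i)$ is odd, and $\omega$ otherwise.

It remains to check the guard. Suppose that an element labeled $q_i$ is comparable to all others in a poset of $E_{i-1}(q_i)$. Each element on the branch leading to it is then comparable to all others in its comb. So it lies in a series layer, and that comb is series. The first comb on the branch shows that $q_i$ records the kind series, and the last shows that it does not. This is a contradiction. The accepted language is $\sum_{q\in I}E_n(q)$. ◀

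## 7 Coloring

Call a family of blocks *pointed* if its members have a common element, and *small* if it is short or pointed. Subfamilies of small families are small.

▶ **Proposition 21.** *There is an MSO formula $\beta(M,\bar X)$ such that, in every $P\in NF(A)$, the families $\{M:\beta(M,\bar X)\}$ obtained as $\bar X$ varies are exactly the small families of blocks.*

**Proof.** Smallness of a definable laminar family is expressible by Lemma 2. So it suffices to code each small family by boundedly many sets, with a fixed decoding formula.

One parameter tells whether $P$ is a member. Any other block containing $x$ is the child containing $x$ of some node $x\vee y$. A pointed family is thus coded by $x$ and a set of such elements $y$.

Let $\mathcal B$ be a short family of strong factors. We split it into boundedly many parts and code them separately. Its singletons are coded by a set. We treat below the following two cases:

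- (L) all members are limits;
- (S) all members are series nodes having a parallel child.

Parallel nodes having a series child are treated like (S), with the two kinds exchanged. Each remaining node has a child that is a singleton or a limit. Choose one such child for each. These children form a short family, which we can code, and the nodes are their parents.

*Colors.* Let $M$ be a strong factor. A non-empty $Y\subseteq M$ is *full in $M$* if, whenever $Y$ meets a series node included in $M$, it meets all the children of that node. Given $X_1,X_2\subseteq P$, the *color* $\kappa(M)\subseteq\{1,2\}$ is the set of $i$ such that $X_i$ contains a set full in $M$. Colors are MSO definable.

If a full set meets a smaller strong factor, its trace is full there. Hence the color of a parallel node is the union of the colors of its children. Also, if $M$ is partitioned into strong factors of one color, then $M$ has that color, because the union of full sets of the parts is full in $M$.

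*Selected nodes.* The *pieces* of $B\in\mathcal B$ are the maximal sets among the members of $\mathcal B$ and the singletons that are strictly included in $B$. They partition $B$. For each $B$ we choose a strong factor $D\subsetneq B$ and some *selected* parallel nodes.

- In case (L), $D$ is a piece. We select a strictly increasing sequence of parallel nodes that strictly contain $D$ and have union $B$.
- In case (S), we select one parallel child of $B$, and $D$ is a child of it.

The *side blocks* are the children, not containing $D$, of the nodes $N$ with $D\subsetneq N\subseteq B$. Together with $D$ they partition $B$. Each of them, and $D$ itself, is a union of pieces.

*Targets.* Working downwards, we give each member and each singleton a *target* $\{1\}$ or $\{2\}$. The maximal ones get $\{1\}$. Suppose that $B$ has target $t$. The pieces in side blocks with a selected parent get the other target, and all other pieces of $B$ get $t$. Put $x$ in $X_i$ if $\{x\}$ has target $\{i\}$.

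We show by well-founded induction that each member $B$ has its target $t$ as its color. By induction its pieces have their targets as colors. So each strong union of pieces inside $D$ or a side block has the target of those pieces as its color.

Let $N$ be strong with $D\subsetneq N\subseteq B$. Take full sets witnessing $t$ in $D$ and in the side blocks inside $N$ that have a series parent. Their union is full in $N$, so $t\subseteq\kappa(N)$. There are three cases.

- If $N$ is series, one of its children is a side block of color $t$. So $\kappa(N)=t$.
- If $N$ is a limit, every full set meets a series node between $D$ and $N$. So again $\kappa(N)=t$.
- If $N$ is parallel, its child containing $D$ has color $t$ by the above. So $\kappa(N)$ is $\{1,2\}$ if $N$ is selected, and $t$ otherwise.

In particular $\kappa(B)=t$. Strong factors included in no member have color $\{1\}$. Thus the strong factors of color $\{1,2\}$ are exactly the selected nodes.

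*Decoding.* In case (S), the members are the parents of the selected nodes. In case (L), they are the limit strong factors $F$ such that every proper strong factor of $F$ lies in a selected node included in $F$.

Members clearly have this property. Let $F$ be a limit strong factor that is not a member. Apart from those inside members included in $F$, it contains only finitely many selected nodes, all selected for the least member containing $F$. Some proper strong factor of $F$ strictly contains these nodes and one maximal member or singleton of $F$. It lies in no selected node included in $F$. ◀

We may therefore quantify over small families of blocks.

## 8 From automata to P-MSO

### 8.1 Composition

We now allow atoms $X\in\mathcal X$, where the variable $\mathcal X$ denotes an arbitrary family of blocks and is never quantified. Inside a block, $\mathcal X$ is interpreted by its restriction. A formula is *positive* if these atoms occur only under an even number of negations.

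We write formulæ in negation normal form, with set variables only. The other atoms are $\mathrm{Eq}(X,Y)$, $X\subseteq Y$, "$X$ is empty", "$X$ is a singleton", "$X$ is everything", "all of $X$ is labeled $a$", and "an element of $X$ is below an element of $Y$". Fix finitely many family variables. Let $\Theta_m(\bar Y)$ be the finite set, up to propositional equivalence and renaming of bound variables, of positive formulæ with free variables $\bar Y$ and quantifier rank at most $m$.

Let $\mathcal M$ be a family of disjoint blocks. A block is *outer* if it is included in no member of $\mathcal M$; it can then be viewed as a subset of $P/\mathcal M$. We equip this quotient with the set of collapsed points, the traces of $\bar Y$ on the other points, the outer members of each $\mathcal X$, and the sets
$$H_\chi=\{M\in\mathcal M:M\models\chi\}\qquad(\chi\in\Theta_m(\bar Y)).$$
The next lemma is a positive form of the composition method of Feferman, Vaught and Shelah [22].

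▶ **Lemma 22.** *For $\theta\in\Theta_m(\bar Y)$ one can compute a formula $\hat\theta$, positive in the families and in the sets $H_\chi$, such that $P\models\theta$ if and only if $P/\mathcal M\models\hat\theta$.*

**Proof.** A fan either lies in one member of $\mathcal M$ or has at most one element in each. In the second case Lemma 11(2) lets us read it in the quotient. A block either lies in one member, or it is outer and its trace on each member is empty or everything. This handles $\mathrm{Eq}$ and $X\in\mathcal X$, and the other atoms are immediate. For a quantifier-free $\chi$ without family variables, non-membership in $H_\chi$ is expressed by membership in $H_{\neg\chi}$. This handles the negated atoms and ensures positivity. Conjunction and disjunction are clear.

For quantifiers, let $\chi$ range over $\Theta_{m-1}(\bar Y,Y)$ and let $\bar H'=(H'_\chi)$ range over tuples of sets of collapsed points. Translate $\exists Y\theta$ and $\forall Y\theta$ by
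$$\exists Y\,\exists\bar H'\ \Big(\hat\theta(\bar H')\wedge\forall M\ \ M\in H_{\exists Y\bigwedge\{\chi\,:\,M\in H'_\chi\}}\Big),$$
$$\forall Y\,\forall\bar H'\ \Big(\hat\theta(\bar H')\vee\exists M\ \ M\in H_{\forall Y\bigvee\{\chi\,:\,M\notin H'_\chi\}}\Big).$$
Here $M$ ranges over collapsed points, and the dependence of the subscripts on $M$ is a finite case distinction. These translations are correct because the traces of $Y$ on the members can be chosen independently and $\hat\theta$ is monotone in $\bar H'$. ◀

### 8.2 Fixed points

Let $(\psi_q)_{q\in Q}$ be finitely many positive sentences, with family variables $(\mathcal X_q)_{q\in Q}$ and further family variables $\bar{\mathcal Y}$. They define the monotone operator
$$(\mathcal X_q)_q\ \mapsto\ \big(\{M:\ M\text{ is a block and }M\models\psi_q\}\big)_q .$$
Whether a block belongs to its least or greatest fixed point can be computed inside that block.

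▶ **Theorem 23.** *For each $q$ one can compute a P-MSO sentence, positive in $\bar{\mathcal Y}$, which says that $P$ belongs to the $q$-th component of the least fixed point. The same holds for the greatest fixed point.*

**Proof.** Greatest fixed points reduce to least ones by complementing all families within the blocks and negating, which preserves positivity. So we consider the least one.

Let $\Theta=\Theta_m(\emptyset)$ contain all the $\psi_q$. An *assertion about* a block $M$ is a pair $(M,\theta)$ with $\theta\in\Theta$. A set $\mathcal A$ of assertions *supplies* the families $\mathcal X_q=\{N:(N,\psi_q)\in\mathcal A\}$. For an ordinal $\beta$, let $\mathcal A_\beta$ be the set of assertions that are true for the families supplied by $\mathcal A_{<\beta}=\bigcup_{\gamma<\beta}\mathcal A_\gamma$. This sequence increases, and its limit $\mathcal A_\infty$ supplies the least fixed point. The *stage* of an assertion is the first $\beta$ at which it appears.

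*Definable operators.* Let $F(\mathcal A)$ be $\mathcal A$ together with all $(M,\theta)$ such that $M/\mathcal M\models\hat\theta$ for some family $\mathcal M$ of disjoint blocks of $M$. In this test the $\mathcal X_q$ are supplied by $\mathcal A$, and $H_\chi$ is read as $\{N\in\mathcal M:(N,\chi)\in\mathcal A\}$. Since $\mathcal M$ is short, $F$ is given by formulæ positive in $\mathcal A$ and $\bar{\mathcal Y}$.

Let $G$ be an operator given by such formulæ, and $\mathcal S$ a family of blocks. Let $G_{\mathcal S}(\mathcal A)$ be the least $\mathcal B\supseteq\mathcal A$ that contains every assertion of $G(\mathcal B)$ about a member of $\mathcal S$. Let $G^\uparrow(\mathcal A)$ be the union of the $G_{\mathcal S}(\mathcal A)$ over all small $\mathcal S$.

An assertion is in $G^\uparrow(\mathcal A)$ if and only if the following holds for some small $\mathcal S$. For every set $\mathcal C$ of assertions about members of $\mathcal S$, if $\mathcal C$ contains all assertions of $G(\mathcal A\cup\mathcal C)$ about members of $\mathcal S$, then the given assertion is in $\mathcal A\cup\mathcal C$. By Proposition 21 this is again a positive formula. Put
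$$F_0=\mathrm{id},\qquad F_{k+1}=(F\circ F^\uparrow\circ F_k)^\uparrow .$$
By Lemma 22 and positivity, $F$ maps subsets of $\mathcal A_\infty$ to subsets of $\mathcal A_\infty$. Hence so does each $F_k$. We show that $F_{|\Theta|}(\emptyset)$ contains all assertions of $\mathcal A_\infty$ about $P$, which proves the theorem.

Fix a spine tree; it is used only in the analysis. For a set $\mathcal A$ of assertions, write $\mathcal A(x)$ for those about $M_x$. An *exit* of $R\subseteq P$ is an element outside $R$ that is a son of an element of $R$. It suffices to apply the following claim with $R=P$, $k=|\Theta|$ and $\alpha$ large.

> **Claim.** Suppose that $|\mathcal A_{<\alpha}(x)|\le k$ for all $x\in R$, and that $\mathcal A\supseteq\mathcal A_{<\alpha}(z)$ for all exits $z$ of $R$. Then $F_k(\mathcal A)\supseteq\mathcal A_{<\alpha}(x)$ for all $x\in R$.

The case $k=0$ is trivial. Assume the claim for $k$, and let $R,\alpha,\mathcal A$ satisfy its hypotheses for $k+1$. Put $G=F\circ F^\uparrow\circ F_k$. We prove by induction on $\beta<\alpha$ that, if $x\in R$ and $(M_x,\theta)$ has stage $\beta$, then $(M_x,\theta)\in G_{\mathcal S}(\mathcal A)$ for some short family $\mathcal S$ of blocks of $M_x$.

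Let $R'$ be the set of $y\in M_x$ such that every vertex $y'$ on the path from $x$ to $y$ lies in $R$ and has an assertion of stage exactly $\beta$ about $M_{y'}$. It contains $x$. Let $z$ be an exit of $R'$. If $z\notin R$, then $\mathcal A_\beta(z)\subseteq\mathcal A$. If $z\in R$, each assertion of $\mathcal A_\beta(z)$ has stage less than $\beta$, so the induction hypothesis gives it a short family of blocks of $M_z$.

Let $\mathcal S$ be the union of all these families and $\{M_x\}$. It is short, because the $M_z$ are disjoint and each contributes finitely many short families. The set $\mathcal B=G_{\mathcal S}(\mathcal A)$ contains $\mathcal A_\beta(z)$ for every exit $z$ of $R'$. We conclude in three steps.

1. Each $y\in R'$ has an assertion of stage $\beta$, so $|\mathcal A_{<\beta}(y)|\le k$. The claim for $k$, applied to $R'$ and $\beta$, shows that $F_k(\mathcal B)$ contains $\mathcal A_{<\beta}(y)$ for all $y\in R'$. It also contains this set for the exits.

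2. Fix $y\in R'$, and let $\mathcal S_y$ be the pointed family of blocks on its spine. By induction on $\gamma<\beta$, the set $F_{\mathcal S_y}(F_k(\mathcal B))$ contains every assertion of $\mathcal A_\gamma$ about every $N\in\mathcal S_y$. Indeed, apply Lemma 22 to $N$ and its hanging blocks at $y$. Step 1 provides the assertions of $\mathcal A_\gamma$ about the hanging blocks. The outer blocks are in $\mathcal S_y$, so the induction hypothesis provides the assertions of $\mathcal A_{<\gamma}$ about them. Hence $F^\uparrow(F_k(\mathcal B))$ contains all assertions of $\mathcal A_{<\beta}$ about blocks on the spines of elements of $R'$.

3. Apply Lemma 22 to $M_x$ and the blocks $M_z$, for the exits $z$ of $R'$. The assertions of $\mathcal A_\beta$ about the $M_z$ are in $\mathcal B$. The outer blocks are those of Step 2. Thus $(M_x,\theta)\in G(\mathcal B)$. Since $M_x\in\mathcal S$, this assertion is in $\mathcal B$. ◀

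### 8.3 Acceptance

▶ **Proposition 24.** *The language accepted by an automaton is effectively P-MSO definable.*

**Proof.** We describe acceptance by a game that does not refer to a spine tree. Its positions are pairs $(M,q)$ of a block and a state. A *step* from $(M,q)$ chooses an element $x\in M$ labeled $\lambda(q)$ and a state for each hanging block of $M$ at $x$. The quotient comb, with tip labeled $q$, must satisfy $\delta$.

In a round from $(M,q)=(M_0,q_0)$, Adam first picks $y\in M$. Eve answers with finitely many steps, from $(M_0,q_0),\dots,(M_n,q_n)$, the last of which chooses $y$. Here $M_{j+1}$ is the hanging block of step $j$ that contains $y$, and $q_{j+1}$ is its state. Adam then picks a hanging block of some step $j$, other than $M_{j+1}$, and the play continues from this block and its state. The round has priority $\max(\Omega(q_0),\dots,\Omega(q_j))$. A player who cannot move loses, and infinite plays are decided by parity.

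A run gives Eve a winning strategy from $(P,q)$ for some $q\in I$: she follows the path to $y$ in the spine tree. Conversely, play a winning strategy against an Adam who always picks the first element of $M$ in a fixed enumeration, and consider all his choices of blocks. The $n$-th element is chosen by a step within $n$ rounds. So the steps form a spine tree of $P$, and their states form a run.

Consider the condition that, for every $y$, Eve has an answer in which each continuation $(N,q')$ of priority $p$ satisfies $N\in\mathcal X_{p,q'}$. An answer consists of finitely many points, a finite chain of blocks, and a short family of blocks labeled by states. By Proposition 21, the condition is a positive P-MSO sentence about $M$. Eve's winning region is the usual nested fixed point of this operator, greatest for even priorities and least for odd ones [12]. Apply Theorem 23 once for each priority, from the innermost fixed point outwards. ◀

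## 9 From rational expressions to P-MSO

Substitution is the only difficult operation. We first treat antichains, and then posets that are not parallel. The letters $\eta_1,\dots,\eta_n$ are fresh.

▶ **Lemma 25.** *Let $S$ be a Presburger set of non-empty antichains over $\eta_1,\dots,\eta_n$, and let $L'$ be definable. Then $S\circ_\xi L'$ is effectively definable.*

**Proof.** Call two $\eta$-labeled elements *twins* if they have the same elements above them and the same elements below them. A class of twins is a fan, and all its non-empty subsets are factors.

A poset without the label $\xi$ is in $S\circ_\xi L'$ if and only if it has a set $R$ of $\eta$-labeled elements satisfying two conditions. First, each class $Z$ of twins is a disjoint union of $|Z\cap R|$ antichains from $S$. Second, deleting the other $\eta$-labeled elements and relabeling $R$ by $\xi$ gives a poset of $L'$.

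The first condition is Presburger by Lemma 10, applied to trees of depth two with one extra marked leaf for each antichain. The second is a relativization to a transversal. ◀

▶ **Lemma 26.** *Let $L_0,\dots,L_n$ be proper definable languages. Suppose that for $i\ge1$:*

- *$L_i$ contains no parallel poset and no singleton $\eta_j$;*
- *if an element labeled $\eta_j$ is comparable to all others in a poset of $L_i$, then $L_j$ is guarded for all of $\eta_1,\dots,\eta_n$.*

*Consider the derivations that start in $L_0$ and expand every $\eta_i$ by the rule $\eta_i\to L_i$. Their results form an effectively definable language, and so do the results of the well-founded ones.*

**Proof.** In such a derivation of $P$, each expanded element produces a factor that is not parallel. Distinct elements produce distinct factors. These factors form a point-finite laminar family $\mathcal D$, each member of which has an index in $[n]$.

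Conversely, such an indexed family comes from a derivation if and only if two conditions hold. The quotient of $P$ by the maximal members must be in $L_0$. The quotient of each member of index $i$ by the maximal members strictly inside it must be in $L_i$. In these quotients a collapsed member of index $j$ is labeled $\eta_j$. The derivation is well-founded if and only if $\mathcal D$ has no infinite decreasing chain.

By Lemmas 2 and 11, all of this is expressible once $\mathcal D$ is coded by sets. By Propositions 19 and 24, the decoding may use a spine tree.

We first code a point-finite family $\mathcal E$ of strong factors. Record the elements $x$ with $\{x\}\in\mathcal E$, and those with $M_x\in\mathcal E$. For each son $y$ of each $x$, record the parity of the number of members containing both $x$ and $y$. This parity is constant on each layer of the comb of $x$, and it changes finitely often along the word of layers. A strong factor $N$ with $\{x\}\subsetneq N\subsetneq M_x$ determines a cut in that word. It belongs to $\mathcal E$ if and only if the parity changes at this cut.

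Now split $\mathcal D$ according to the index and to the parity of the depth in the derivation. In each part, the strong members are coded as above. Each other member is an interval of children of a series node.

Two such members in the same part and at the same node are disjoint. Otherwise they would be nested, say $F'\subsetneq F$, with depths differing by at least two. The second hypothesis would then give an element of $F\setminus F'$ incomparable to $F'$, which is impossible for intervals of children of a series node. So these members are coded, as disjoint intervals, by three families of children. These families are point-finite, and we have shown how to code them. ◀

**Proof of Theorem 12.** A definable language is rational by Propositions 19 and 20. For the converse we use induction on the expression.

*Substitution and iterations.* Let $L$ be proper and definable. Apply Lemma 22 to the family of components of a poset. The quotient is an antichain, and definable sets of antichains are Presburger by Lemma 17. Hence $L$ is obtained from a Presburger set $S$ of non-empty antichains by substituting $L_i$ for $\eta_i$, where $L_1,\dots,L_n$ are disjoint definable languages of non-empty posets that are not parallel. We may assume $L_1=\{\xi\}$.

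The language $L\circ_\xi L'$ is generated from $S\circ_\xi L'$ by the rules $\eta_i\to L_i$. It is definable by Lemmas 25 and 26.

Suppose that $L$ is guarded, and let $\sigma\in\{*,\omega\}$. The set $S'=S^{\sigma\eta_1}$ is Presburger by Lemma 10, since its derivation trees are MSO definable. In a derivation of $L^{\sigma\xi}$, split each expansion into the choice of an antichain of $S$ and the choice of its components. Then group together consecutive choices of antichains. This shows that $L^{\sigma\xi}$ is generated from $S'$ by the rules
$$\eta_1\to\{\xi\},\qquad \eta_i\to S'\circ_\xi L_i\quad(i\ge2),$$
using only well-founded derivations when $\sigma=*$.

The right-hand sides are definable by Lemma 25, and they satisfy the first hypothesis of Lemma 26. For the second, suppose that an element labeled $\eta_j$ is comparable to all others in one of their posets. If $j=1$ there is nothing to check. If $j\geq2$, the singleton $\eta_j$ is in $S'$, hence in $S$. So $L_j\subseteq L$ is guarded for $\xi$, and $S'\circ_\xi L_j$ is guarded for all the $\eta_i$. Thus Lemma 26 applies.

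*Other operations.* Constants and unions are immediate. A parallel product or a sequential operation is obtained by substitution from the same operation applied to distinct letters $\xi_i$, or to $\xi_i+\epsilon$ where the argument contains $\epsilon$. These basic languages are definable directly for $\parallel$ and shuffle, by Proposition 15 for dense closure, and by Theorem 13(2) otherwise.

In a nesting $K[a]$, the language $K$ is MSO definable by induction. By Lemma 3, a poset is in $K[a]$ if and only if it is a comb, for some tip labeled $a$, whose layers are elementary and spell a word of $K$. This is expressed by choosing one element in each layer.

*The three special cases.* Item 1 is Proposition 16. For item 2, note that an infinite chain of strong factors yields infinitely many nested parallel nodes, and hence an infinite antichain. So every spine tree of a poset of $L$ is well-founded, and its combs have finitely many layers and finite parallel layers. We may add these last two conditions to $\delta$ and make all priorities odd. Then ${}^{\omega\xi}$ is not used.

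The language $K'$ in the proof of Lemma 17 is now a regular language of finite words. Take a regular expression for it, without empty subexpressions and with stars applied only to proper languages. We have
$$(K_1K_2)[\xi]=K_2[\xi]\circ_\xi K_1[\xi],\qquad (K_1^*)[\xi]=K_1[\xi]^{*\xi}.$$
The last iteration is guarded: for $w\in K_1$ the word $ww$ is alternating, so $w$ contains a parallel layer. This eliminates nestings.

For item 3, we also add to $\delta$ that the series layers are scattered, and use Theorem 13(2) for the languages $U,V$. ◀

## 10 Conclusion

Propositions 19 and 20 turn a sentence into an automaton and test that automaton for emptiness. This gives:

▶ **Theorem 27.** *The P-MSO theory of the class of all countable N-free posets labeled by $A$ is decidable.*

It follows from Theorems 12 and 27 that the rational languages of $NF(A)$ are effectively closed under Boolean operations. It also follows that equivalence of rational expressions is decidable, as are the side conditions of Definition 8.

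Neither of the two remaining hypotheses of Theorem 27 can simply be dropped. Without countability, the MSO theory of linear orderings is already undecidable [22, 13]. Without N-freeness, finite posets encode all finite graphs.
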